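\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Contractive Jordan isomorphisms]{Contractive Jordan isomorphisms of group algebras: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alaminos, Extremera, Godoy and Villena proved that a contractive Jordan isomorphism between the group algebras of two locally compact groups is isometric and either preserves or reverses all products. We give a short proof of their theorem, including the explicit form of the map, from textbook facts on Haar measure and convolution. It uses neither Scott's theorem on half-homomorphisms nor Wendel's theorems on multipliers and isomorphisms.
\end{abstract}

\maketitle

\section{Introduction}

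Many questions about isometries and linear preservers end in a question about Jordan homomorphisms; see~\cite{BZ} for a survey. These are the linear maps between complex algebras that preserve the \emph{Jordan product}
\[
	a\circ b=\tfrac12(ab+ba).
\]
It is classical (see~\cite{JR}) that they also preserve the expression $abc+cba$, because
\begin{equation}\label{triple}
	\tfrac12(abc+cba)=(a\circ b)\circ c+a\circ(b\circ c)-(a\circ c)\circ b.
\end{equation}
One would like to know when such a map has to be a homomorphism or an anti-homomorphism. Hua~\cite{Hua} treated division rings and Herstein~\cite{H} prime rings, while Kadison~\cite{K} split a Jordan $\ast$-isomorphism of von Neumann algebras into one part of each kind. For group algebras, Wendel~\cite{W} determined the contractive isomorphisms $L^1(G)\to L^1(H)$. Alaminos, Extremera, Godoy and Villena~\cite[Theorem~2.3]{AEGV} then showed that these maps and their anti-multiplicative counterparts are the only contractive Jordan isomorphisms.

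The proof in~\cite{AEGV} is the only earlier one that we know of. It describes the strict topology of the measure algebra in Jordan terms by means of a factorization theorem, and it builds a strictly continuous extension of the map from ultrafilter limits and a Jordan identity in four variables. Wendel's theorem on isometric multipliers \cite[Theorem~3]{W} then produces a map $\theta\colon G\to H$, and a case analysis shows that $\theta(st)$ is always $\theta(s)\theta(t)$ or $\theta(t)\theta(s)$. The conclusion comes from Scott's theorem on such half-homomorphisms~\cite{Sc} and from Wendel's isomorphism theorem \cite[Theorem~5]{W}.

In Section~2 we keep the general plan of~\cite{AEGV} and~\cite{W}, which is to follow the point masses, but we need none of the theorems just listed. Two observations make this possible. The first is that the adjoint of the map sends $C_0(H)$ to continuous functions on $G$. The extension to measures is then defined by duality, and the same fact gives the continuity of $\theta$, that of its inverse, and the final formula. The smoothing argument behind it is adapted from the usual proof that characters of $L^1(G)$ are given by continuous functions \cite[Theorem~1.2.2]{R}. The second observation is that \eqref{triple} controls $\theta$ on products of three elements, and that with this extra information a few lines replace Scott's theorem. They end with the device of covering a group by two subgroups, familiar from Hua's theorem. The same two subgroups appear in \cite[Lemmas~2.4 and~2.5]{KSV}.

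Section~3 records a by-product: for a contractive Jordan homomorphism to preserve or reverse all products, it is enough that its range be dense.

\section{Contractive Jordan isomorphisms}

We first fix notation and recall some standard facts, for which we refer to~\cite[\S\S15, 19, 20]{HR}. A locally compact group $G$ has identity $e$, left Haar measure $\lambda_G$ and modular function $\Delta_G$, so that $\lambda_G(E^{-1})=\int_E\Delta_G(t^{-1})\,d\lambda_G(t)$. We regard $L^1(G)$ as an ideal of the convolution algebra $M(G)=C_0(G)^*$ of complex regular Borel measures, and $\delta_t$ is the point mass at $t$. For $g\in L^1(G)$, the map $t\mapsto\delta_t\circ g$ is bounded and norm continuous, and we have the Bochner integral formula
\begin{equation}\label{bochner}
	f\circ g=\int_G f(t)\,(\delta_t\circ g)\,d\lambda_G(t)\quad\forall f\in L^1(G).
\end{equation}

Put $\langle\mu,u\rangle=\int_G u\,d\mu$ for $\mu\in M(G)$ and $u$ in the space $C_b(G)$ of bounded continuous functions. This pairing embeds $C_b(G)$ isometrically in $L^1(G)^*$. Hence, by the Hahn--Banach theorem, $L^1(G)$ is dense in $M(G)$ for the \emph{narrow} topology $\sigma(M(G),C_b(G))$, and so for the weak$^*$ topology $\sigma(M(G),C_0(G))$. Given $u\in C_b(G)$ and $\nu\in M(G)$, the function
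\[
	u_\nu(t)=\tfrac12\int_G\bigl(u(ts)+u(st)\bigr)\,d\nu(s)
\]
lies in $C_b(G)$, and in $C_0(G)$ if $u$ does. It satisfies $\Vert u_\nu\Vert_\infty\le\Vert u\Vert_\infty\Vert\nu\Vert$ and
\begin{equation}\label{dual}
	\langle\mu\circ\nu,u\rangle=\langle\mu,u_\nu\rangle\quad\forall\mu\in M(G).
\end{equation}
Thus the Jordan product is separately continuous in both topologies.

\begin{lemma}\label{extension}
	Suppose that $G$ and $H$ are locally compact groups and that $\Phi\colon L^1(G)\to L^1(H)$ is a bounded Jordan homomorphism with dense range. Then the adjoint $\Phi^*$ maps $C_0(H)$ into $C_b(G)$, and
	\[
		\langle T\mu,u\rangle=\langle\mu,\Phi^*u\rangle\quad\forall\mu\in M(G),\ \forall u\in C_0(H)
	\]
	defines a Jordan homomorphism $T\colon M(G)\to M(H)$ with $\Vert T\Vert\le\Vert\Phi\Vert$ and $T\delta_e=\delta_e$.
\end{lemma}

\begin{proof}
	Let $u\in C_0(H)$, and let $h=\Phi g$ with $g\in L^1(G)$. By \eqref{dual} and \eqref{bochner},
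	\[
		\langle\Phi f,u_h\rangle=\langle\Phi(f\circ g),u\rangle
		=\int_G f(t)\,\langle\Phi(\delta_t\circ g),u\rangle\,d\lambda_G(t)
		\quad\forall f\in L^1(G).
	\]
	So $\Phi^*u_h$ is the bounded continuous function $t\mapsto\langle\Phi(\delta_t\circ g),u\rangle$. Since $u$ is uniformly continuous, $u_k\to u$ uniformly as $k$ runs through probability densities with supports shrinking to $e$. Each $k$ is a norm limit of elements $h$ of the range of $\Phi$, so $u$ is a uniform limit of functions $u_h$ as above. As $C_b(G)$ is closed in $L^1(G)^*$, we obtain $\Phi^*u\in C_b(G)$.

	By its definition, $T$ extends $\Phi$, has norm at most $\Vert\Phi\Vert$, and is continuous from the narrow to the weak$^*$ topology. The identity $T(\mu\circ\nu)=T\mu\circ T\nu$ therefore passes from $L^1(G)$ to $M(G)$ by density, one variable at a time. Finally, $T\delta_e\circ\nu=\nu$ holds for all $\nu$ in the range of $\Phi$, which is weak$^*$ dense in $M(H)$. Hence it holds for $\nu=\delta_e$, that is, $T\delta_e=\delta_e$.
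\end{proof}

\begin{lemma}\label{groups}
	Let $t\mapsto t'$ be a map from a group $G$ to a group $H$ such that $e'=e$ and
	\[
		(rst)'\in\{r's't',\,t's'r'\}\quad\forall r,s,t\in G.
	\]
	Then this map is a homomorphism or an anti-homomorphism.
\end{lemma}

\begin{proof}
	Taking $t=e$ gives $(rs)'\in\{r's',s'r'\}$ for all $r,s\in G$. The sets
	\[
		A=\{x\in G:(xt)'=x't'\ \ \forall t\in G\},\quad
		B=\{x\in G:(xt)'=t'x'\ \ \forall t\in G\}
	\]
	contain $e$ and are subgroups. Indeed, if $x,y\in A$, then $(x^{-1}yt)'=(x')^{-1}y't'$ for all $t$, and comparison with the case $t=e$ shows that $x^{-1}y\in A$. The argument for $B$ is symmetric. No group is the union of two proper subgroups, so it suffices to prove that $G=A\cup B$.

	Let $x\in G$. If $x'$ commutes with $r'$ for every $r\in G$, then $x\in A$. Otherwise choose $r$ with $r'x'\ne x'r'$ and write $x=rs$. Since $x'$ is $r's'$ or $s'r'$, the elements $r'$ and $s'$ do not commute. For every $t\in G$ we have both
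	\[
		(xt)'\in\{x't',\,t'x'\}\quad\text{and}\quad(xt)'\in\{r's't',\,t's'r'\}.
	\]
	If $x'=r's'$, these two pairs have equal first entries and different second entries, so $(xt)'=x't'$ and $x\in A$. If $x'=s'r'$, they have equal second entries and different first entries, so $(xt)'=t'x'$ and $x\in B$.
\end{proof}

We can now prove the theorem of~\cite{AEGV}. Write $\mathbb{T}=\{z\in\mathbb{C}:|z|=1\}$.

\begin{theorem}\label{main}
	Suppose that $G$ and $H$ are locally compact groups and that $\Phi\colon L^1(G)\to L^1(H)$ is a contractive Jordan isomorphism. Then there are a homeomorphism $\varphi\colon H\to G$, a continuous homomorphism $\chi\colon H\to\mathbb{T}$ and a constant $c>0$ for which one of the two statements below is true.
	\begin{enumerate}
		\item[\rm(i)] $\Phi$ is an isometric isomorphism, $\varphi$ is a group isomorphism, and
		\[
			\Phi f(x)=c\chi(x)f(\varphi(x)),\qquad \lambda_G(\varphi(E))=c\lambda_H(E).
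		\]
		\item[\rm(ii)] $\Phi$ is an isometric anti-isomorphism, $\varphi$ is a group anti-isomorphism, and
		\[
			\Phi f(x)=c\chi(x)f(\varphi(x))\Delta_H(x^{-1}),\qquad \lambda_G(\varphi(E^{-1}))=c\lambda_H(E).
		\]
	\end{enumerate}
	The formulas hold for every $f\in L^1(G)$, almost every $x\in H$ and every measurable $E\subseteq H$. In either case the topological groups $G$ and $H$ are isomorphic.
\end{theorem}

\begin{proof}
	Let $T$ be the contraction provided by Lemma~\ref{extension}.

	\emph{Step 1: point masses.}
	Fix $t\in G$ and put $\mu=T\delta_t$ and $\nu=T\delta_{t^{-1}}$. These measures have norm at most $1$, and $\mu\circ\nu=\delta_e$. Both $\mu\ast\nu$ and $\nu\ast\mu$ give $\{e\}$ the mass $\int_H\mu(\{x^{-1}\})\,d\nu(x)$, so
	\[
		1=\Bigl\vert\int_H\mu(\{x^{-1}\})\,d\nu(x)\Bigr\vert\le\max_{x\in H}\vert\mu(\{x\})\vert.
	\]
	The maximum exists because $\sum_x\vert\mu(\{x\})\vert\le\Vert\mu\Vert\le1$. Thus a single atom carries all of $\mu$, and we may write
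	\[
		T\delta_t=\zeta(t)\delta_{\theta(t)},\qquad\zeta(t)\in\mathbb{T},\ \theta(t)\in H,
	\]
	with $\zeta(e)=1$ and $\theta(e)=e$.

	\emph{Step 2: products.}
	By \eqref{triple}, for all $r,s,t\in G$,
	\[
		\zeta(rst)\delta_{\theta(rst)}+\zeta(tsr)\delta_{\theta(tsr)}
		=\zeta(r)\zeta(s)\zeta(t)\bigl(\delta_{\theta(r)\theta(s)\theta(t)}+\delta_{\theta(t)\theta(s)\theta(r)}\bigr).
	\]
	Evaluation on the whole of $H$ gives $\zeta(rst)+\zeta(tsr)=2\zeta(r)\zeta(s)\zeta(t)$. As $\zeta$ takes values in $\mathbb{T}$, this forces $\zeta(rst)=\zeta(tsr)=\zeta(r)\zeta(s)\zeta(t)$. So $\zeta$ is a homomorphism, the scalars cancel from the displayed identity, and $\theta$ satisfies the hypothesis of Lemma~\ref{groups}. Hence $\theta$ is a homomorphism or an anti-homomorphism.

	\emph{Step 3: recovering $\Phi$.}
	For $u\in C_0(H)$, the continuous function $\Phi^*u$ takes the value $\langle T\delta_t,u\rangle$ at $t$, that is,
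	\begin{equation}\label{adjoint}
		(\Phi^*u)(t)=\zeta(t)u(\theta(t))\quad\forall t\in G.
	\end{equation}
	The sets $\{u\ne0\}$ form a base of the topology of $H$, and their preimages under $\theta$ are the open sets $\{\Phi^*u\neq0\}$. So $\theta$ is continuous. Dividing \eqref{adjoint} by $u(\theta(t))$ on these open sets shows that $\zeta$ is continuous too. Integrating \eqref{adjoint} against $f$, we get
	\begin{equation}\label{image}
		(\Phi f)\lambda_H=\theta_*(\zeta f\lambda_G)\quad\forall f\in L^1(G),
	\end{equation}
	where $\theta_*\colon M(G)\to M(H)$ takes a measure to its image under $\theta$. Multiplication by $\zeta$ preserves convolution, and $\theta_*$ preserves or reverses it according as $\theta$ preserves or reverses products. Thus $\Phi$ is a homomorphism if $\theta$ is one, and an anti-homomorphism otherwise.

	\emph{Step 4: $\theta$ is a homeomorphism.}
	By \eqref{image}, formula \eqref{adjoint} is valid for all $u\in C_b(H)$. The inverse $\Phi^{-1}$ is bounded by the open mapping theorem, so Lemma~\ref{extension} applies to it. Hence each $v\in C_0(G)$ equals $\Phi^*u$ for some $u\in C_b(H)$, and then $\{v\ne0\}=\theta^{-1}(\{u\ne0\})$. It follows that every open subset of $G$ is the preimage of an open subset of $H$, so $\theta$ is injective and is a homeomorphism onto $\theta(G)$. The subgroup $\theta(G)$ is therefore locally compact, and so closed \cite[Theorem~5.11]{HR}. By \eqref{image} and the surjectivity of $\Phi$, every function in $L^1(H)$ vanishes almost everywhere on the open set $H\setminus\theta(G)$. This set must be empty.

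	\emph{Step 5: the formulas.}
	Put $\varphi=\theta^{-1}$, $\chi(x)=\zeta(\varphi(x))$ and $m(E)=\lambda_G(\varphi(E))$. Then \eqref{image} reads
	\[
		\Phi f(x)\,d\lambda_H(x)=\chi(x)f(\varphi(x))\,dm(x),
	\]
	whence $\Vert\Phi f\Vert_1=\Vert f\Vert_1$. If $\theta$ is a homomorphism, then $\varphi$ is an isomorphism of topological groups. The uniqueness of Haar measure gives $m=c\lambda_H$, and (i) follows. Otherwise $x\mapsto\varphi(x^{-1})$ is an isomorphism of topological groups, so $m(E^{-1})=c\lambda_H(E)$ for a constant $c>0$. This means that $dm(x)=c\Delta_H(x^{-1})\,d\lambda_H(x)$, and (ii) follows.
\end{proof}

\section{Contractive Jordan homomorphisms with dense range}

Bijectivity was not needed before Step~4, so we have also proved the following. For the structure of contractive homomorphisms in general, see Greenleaf~\cite{G}.

\begin{theorem}
	Suppose that $G$ and $H$ are locally compact groups. Every contractive Jordan homomorphism $\Phi\colon L^1(G)\to L^1(H)$ with dense range is a homomorphism or an anti-homomorphism. It is given by \eqref{image}, where $\zeta\colon G\to\mathbb{T}$ is a continuous homomorphism and $\theta\colon G\to H$ is a continuous homomorphism or anti-homomorphism.
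\end{theorem}

\begin{proof}
	Lemma~\ref{extension} and Steps~1--3 in the proof of Theorem~\ref{main} apply without change.
\end{proof}

\end{document}
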